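\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Gb}{\overline{G}}

\begin{document}
\title{Kac--Moody groups with non-trivial centraliser lattice}
\author{Claude}
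\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complete Kac--Moody groups over finite fields have been conjectured to have trivial centraliser lattice, like simple algebraic groups over local fields. We disprove this over every finite field $\mathbb{F}_q$ of odd order. For a family of generalised Cartan matrices, which includes the matrices of size at least $q+1$ with all off-diagonal entries equal to $-2$, we construct non-trivial elements that fix a whole branch of the building. We write the action on the building as a system of equations on a group of divided power series, and we solve this system from its linear parts. For the matrices just mentioned, the resulting simple groups are nevertheless locally indecomposable. The same system shows that their Mathieu--Rousseau completions are not simple in the sense of Gabber--Kac. Hence no lower bound on the characteristic in terms of the entries of the matrix guarantees Gabber--Kac simplicity over finite fields.
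\end{abstract}

\paragraph{2020 Mathematics Subject classification:} 20G44, 22D05, 20E42, 17B67, 16T05

\paragraph{Keywords} Kac--Moody groups, centraliser lattice, buildings, Hopf algebras, Gabber--Kac simplicity

\section*{Introduction}

Kac--Moody groups over arbitrary fields were defined by Jacques Tits \cite{Tit87}. Over a finite field, such a group acts on a locally finite building, and Bertrand R\'emy and Mark Ronan \cite{RR06} studied its closure $\Gb$ in the automorphism group of this building. For indecomposable matrices of indefinite type, $\Gb$ is a simple group \cite{CER08,Mar14}. These groups are among the main examples in the class $\mathcal{S}$ of non-discrete, compactly generated, topologically simple, totally disconnected locally compact groups.

Pierre-Emmanuel Caprace, Colin Reid and George Willis \cite{CRW1,CRW2} divided the class $\mathcal{S}$ according to the behaviour of the \emph{locally normal} subgroups, i.e., the subgroups with open normaliser. Their \emph{centraliser lattice} consists of the centralisers of closed locally normal subgroups, where two subgroups are identified if their intersection is open in both. It is called \emph{trivial} if each such centraliser is discrete or open. It is non-trivial for tree automorphism groups with Tits' independence property and for full automorphism groups of right-angled buildings \cite{Cap14,CRW2}, and it is trivial for simple algebraic groups over local fields. Complete Kac--Moody groups have been conjectured to be on the side of the algebraic groups; see the introduction of \cite{CMR22}. In that paper, Caprace, Timoth\'ee Marquis and Reid prove a weaker property for the groups that are one-ended and locally finitely generated: they are \emph{locally indecomposable}, which means that no open subgroup is a non-trivial direct product.

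A second question concerns the algebraic completion $G$ of Olivier Mathieu \cite{Mat89} and Guy Rousseau \cite{Rou16}. It is called \emph{simple in the sense of Gabber--Kac} if the unipotent radical $U$ of its Borel subgroup contains no non-trivial normal subgroup of $G$. Marquis \cite[Problem 1]{Mar19} asked when this holds. He gave counterexamples of rank two in which the characteristic $p$ is small compared to $M_A=\max_{i\neq j}|a_{ij}|$, and expressed the hope that the answer is positive if $p>M_A$.

We show that the conjecture on centraliser lattices is false, and we obtain an answer to the second question for the same groups. Let $A=(a_{ij})$ be a symmetric generalised Cartan matrix and let $q$ be a power of a prime $p$ such that
\[ 2\le |a_{ij}|<p \quad (i\neq j), \qquad \sum_{l\neq j}|a_{jl}|\ge 2q \quad\text{for all } j. \]
For every odd $q$ there are such matrices with $M_A=2$. We prove the following over $\mathbb{F}_q$.
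\begin{enumerate}
\item Each branch of the building supports a non-trivial element of $\Gb$, and the centraliser lattice of $\Gb$ is non-trivial (Theorem \ref{thm lattice}).
\item If all off-diagonal entries are $-2$, then $\Gb$ is locally indecomposable (Theorem \ref{thm indec}). So the property established in \cite{CMR22} does not force the centraliser lattice of a Kac--Moody group to be trivial.
\item The group $G$ is not simple in the sense of Gabber--Kac. In fact, every root vector whose degree has full support and lies in the fundamental imaginary cone is the leading term of an element of $U$ that acts trivially on the building (Theorem \ref{thm GK}). Here $M_A$ can stay equal to $2$ while $p$ and $q$ are arbitrarily large.
\end{enumerate}
Our results do not cover characteristic $2$, groups of $2$-spherical type, or a fixed matrix over arbitrarily large fields.

The method has parallels in the work of Sigiswald Barbier, Tom De Medts and Michiel Smet on operator Kantor pairs \cite{BDS23}. They treat nilpotent groups of class two, over arbitrary rings, as groups of formal series in a graded Hopf algebra. Homogeneous maps on the group become linear maps on the Hopf algebra, conjugation is expanded into homogeneous operators, and group elements are rebuilt one degree at a time from primitive elements. By the work of Mathieu and Rousseau, $U$ is also a group of such series. We expand conjugation along galleries in a similar way. Over $\mathbb{F}_q$ only $q$ operators are needed for each step of a gallery, and this leaves enough room to solve the resulting equations.

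The equations saying that an element fixes a chamber have many dependencies, so we impose more. We ask that the element, seen from each chamber, becomes trivial when any one of the simple root groups is deleted, in the manner of a Brunnian braid. The main work is to show that these stronger equations are independent.

\paragraph{Outline.}
In Section \ref{se:series}, we recall the description of $U$ by divided power series and prove a criterion for solving equations on $U$. In Section \ref{se:operators}, we introduce the conjugation operators and the equations. In Section \ref{se:linear}, we prove that their linear parts are independent, which yields Theorem \ref{thm solve}. Section \ref{se:lattice} contains the results on $\Gb$, and Section \ref{se:GK} the result on $G$.

\bigskip

Throughout, $k=\mathbb{F}_q$ has characteristic $p$, and all $k$-algebras $R$ are commutative and unital. We write $[g,h]=ghg^{-1}h^{-1}$ in groups. Kac--Moody groups are of simply connected type.

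\section{Groups of divided power series}\label{se:series}

In this section, we fix the notation and list the known results that we use. We then explain how a system of equations on $U$ can be solved from its linear parts.

\subsection{Definition and basic properties}

Let $I=\{1,\dots,n\}$, let $A=(a_{ij})_{i,j\in I}$ be a symmetric generalised Cartan matrix, and put $m_{ij}=-a_{ij}$. The following holds in the rest of the paper.

\begin{assumption}\label{ass}
We have $2\le m_{ij}<p$ for all $i\neq j$, and $\sum_{l\neq j}m_{jl}\ge 2q$ for all $j$.
\end{assumption}

\begin{example}\label{ex}
If $q$ is odd, $n\ge q+1$ and $m_{ij}=2$ for all $i\neq j$, then the assumption is satisfied.
\end{example}

Let $Q_+=\bigoplus_i\mathbb{N}\alpha_i$. For $\nu=\sum_i\nu_i\alpha_i\in Q_+$, we write $\hgt\nu=\sum_i\nu_i$ and $\supp\nu=\{i\mid \nu_i\neq0\}$. We say that $\nu$ has \emph{full support} if $\supp\nu=I$. The bilinear form with $(\alpha_i,\alpha_j)=a_{ij}$ is invariant under the reflections $s_j\nu=\nu-(\nu,\alpha_j)\alpha_j$. Every root $\alpha$ satisfies $(\alpha,\alpha)\le 2$, with equality for real roots \cite[Chapter 5]{Kac90}.

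Let $e_i,f_i$ be the Chevalley generators of the Kac--Moody algebra, and let $\n^+$ be the complex Lie algebra generated by the $e_i$. Let $\cU_{\mathbb{Z}}$ be the subring of its enveloping algebra generated by the divided powers $e_i^{(r)}=e_i^r/r!$. We put
\[ \cU=\cU_{\mathbb{Z}}\otimes k,\qquad \n=(\n^+\cap\cU_{\mathbb{Z}})\otimes k. \]
Then $\cU$ is a $Q_+$-graded Hopf algebra. For a $k$-algebra $R$, let $U(R)$ be the group of series
\[ u=\sum_{\alpha\in Q_+}u_\alpha, \qquad u_\alpha\in\cU_\alpha\otimes R,\qquad u_0=1,\qquad \Delta(u)=u\otimes u. \]
It contains the elements $x_j(a)=\sum_r a^re_j^{(r)}$. We write $u_{\alpha_j}=u_je_j$, and we put
\[ U^j(R)=\{u\in U(R)\mid u_j=0\},\qquad \n^j=\bigoplus_{\alpha\neq\alpha_j}\n_\alpha,\qquad U=U(k). \]
We fix a homogeneous basis $\cB$ of $\n$, coming from a basis over $\mathbb{Z}$. The support and the height of $x\in\cB$ are those of its degree.

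We use the following facts about the Mathieu--Rousseau group $G$ over $k$. For the first three, see \cite[Sections 2 and 3]{Rou16} or \cite[Chapter 8]{Mar18}.
\begin{enumerate}
\item[(F1)] The graded dual $\cO=\bigoplus_\alpha\cU_\alpha^*$ is a polynomial algebra on homogeneous generators $z_x$, $x\in\cB$, where $z_x$ has the degree of $x$ and $z_x(y)=\delta_{xy}$ for $y\in\cB$. Evaluation identifies $U(R)$ with the set of algebra homomorphisms $\cO\to R$.
\item[(F2)] We have $U(R)=x_j(R)\ltimes U^j(R)$. The group $U^j(R)$ consists of the series with components in a graded Hopf subalgebra of $\cU$ containing $\n^j$. This subalgebra, $\n^j$ and $U^j(R)$ are stable under the actions of $\exp(a\ad e_j)$ and $\exp(a\ad f_j)$, defined by divided powers. They are also stable under the standard lift $\sigma_j$ of $s_j$, which sends degree $\alpha$ to degree $s_j\alpha$.
\item[(F3)] The group $G$ contains the minimal Kac--Moody group, and it has a BN-pair with Borel subgroup $B=T\ltimes U$ and Weyl group $W=\langle s_i\rangle$. The standard elements $x_{-j}(a)$ and $\tilde s_j$ of $G$ normalise $U^j(k)$, on which they act as $\exp(a\ad f_j)$ and $\sigma_j$.
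\item[(F4)] Since $p>M_A$, the minimal group is dense in $G$ \cite[6.11]{Rou16}, and the Lie algebra $\n$ is generated by the $e_i$. The latter is contained in the result of \cite{Mar19} that, for $p>M_A$, the Lie algebra associated to the lower central series of $U$ is $\n$.
\end{enumerate}

Let $X=G/B$ be the set of chambers of the building, and let $c_0=B$. The closure of the image of the minimal group in $\Aut(X)$ is denoted by $\Gb$. By (F4), it contains the image of $G$. It belongs to $\mathcal{S}$ \cite{Mar14}.

Since $m_{ij}\ge2$, the group $W$ is the free product of the groups $\langle s_i\rangle$. Hence the incidence graph of chambers and panels is a tree, and two chambers are joined by a unique minimal gallery. Put
\[ g_j(a)=\tilde s_j\,x_{-j}(a),\qquad a\in k. \]
The chambers $g_j(a)B$ are the $q$ chambers that are $j$-adjacent to $c_0$ and different from it. So each chamber can be written in a unique way as
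\begin{equation}\label{eq chamber}
g_{j_1}(a_1)\cdots g_{j_\ell}(a_\ell)B,\qquad \ell\ge0,\quad a_t\in k,\quad j_t\neq j_{t+1}.
\end{equation}

\subsection{Homogeneous maps}

The functions on $U$ that are homogeneous of degree $\alpha$ are the elements of $\cO_\alpha$, i.e., the linear forms on $\cU_\alpha$. This is the analogue for $U$ of the description of homogeneous maps in \cite[Section 1.2]{BDS23}.

\begin{definition}
The \emph{linear part} of $\xi\in\cO_\alpha$, where $\alpha\neq0$, is the restriction of $\xi$ to $\n_\alpha$. We extend it by zero to the other components of $\n$.
\end{definition}

Over the dual numbers, we have $\xi(1+\epsilon y)=\epsilon\,\xi(y)$ for $y\in\n$. By (F1), the difference $\xi-\sum_{x\in\cB}\xi(x)z_x$ is a polynomial in the $z_x$ with $\hgt x<\hgt\alpha$.

\begin{lemma}\label{lem solve}
Let $(\Phi_\omega)_{\omega\in\Omega}$ be a family in $\cO$ with $\Phi_\omega(1)=0$. Suppose that each $\Phi_\omega$ is the sum of an element $\varphi_\omega\in\cO_{\nu(\omega)}$, with $\nu(\omega)\neq0$, and of homogeneous elements of height less than $\hgt\nu(\omega)$. Suppose also that, for each $\mu$, the linear parts of the $\varphi_\omega$ with $\nu(\omega)=\mu$ are linearly independent.
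\begin{enumerate}
\item For each $(\lambda_\omega)\in k^\Omega$, there is $u\in U$ with $\Phi_\omega(u)=\lambda_\omega$ for all $\omega$.
\item If $\mu\neq0$ is not of the form $\nu(\omega)$ and $y\in\n_\mu$, then there is $u\in U$ with $\Phi_\omega(u)=0$ for all $\omega$ and $u=1+y+(\text{terms of height}>\hgt\mu)$.
\end{enumerate}
\begin{proof}
By (F1), we can choose the coordinates $z_x(u)\in k$ freely, and we do so by induction on $\hgt x$. Suppose that those of height less than $h$ have been chosen, and let $\beta$ have height $h$. The equations $\Phi_\omega(u)=\lambda_\omega$ with $\nu(\omega)=\beta$ then become affine equations in the coordinates of degree $\beta$. Their linear parts are independent, so they have a solution. This proves the first statement.

For the second, we let the coordinates of height at most $\hgt\mu$ be zero, except that those of degree $\mu$ are the coefficients of $y$. Since $\Phi_\omega(1)=0$ and no $\nu(\omega)$ equals $\mu$, this solves all equations with $\hgt\nu(\omega)\le\hgt\mu$. We then continue as before.
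\end{proof}
\end{lemma}

\section{Operators along galleries}\label{se:operators}

We now expand conjugation by $g_j(a)$ into homogeneous operators. By composing them, we obtain equations that force an element of $U$ to fix a given part of the building.

\subsection{The conjugation operators}

\begin{definition}
For $u\in U(R)$ and $a\in R$, we put
\[ \theta_j(u,a)=\exp(-a\ad f_j)\,\sigma_j^{-1}\bigl(x_j(-u_j)u\bigr)\in U^j(R). \]
For $r\ge0$ and $y\in\n$, we put
\[ D_{j,r}(y)=(-\ad f_j)^{(r)}\sigma_j^{-1}(\bar y), \]
where $\bar y$ is the projection of $y$ to $\n^j$ along $ke_j$.
\end{definition}

By (F3), we have
\begin{equation}\label{eq conj}
\theta_j(u,a)=g_j(a)^{-1}u\,g_j(a)\qquad\text{for } u\in U^j(k),\ a\in k.
\end{equation}
The coefficients of $\theta_j$ play the role of the operators $\mu_{i,j}$ in \cite[Section 2]{BDS23}.

\begin{lemma}\label{lem theta}
There are linear maps $\Theta_{j,r}:\cO\to\cO$ such that
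\[ \xi(\theta_j(u,a))=\sum_{r\ge0}a^r\,(\Theta_{j,r}\xi)(u) \]
over all $k$-algebras, the sum being finite. If $\xi\in\cO_\beta$ with $\beta\neq0$, then $\Theta_{j,r}\xi$ is homogeneous of degree $s_j\beta-r\alpha_j$ and vanishes at $1$. If $\psi$ is the linear part of $\xi$, then the linear part of $\Theta_{j,r}\xi$ is $\psi\circ D_{j,r}$.
\begin{proof}
Put $v=x_j(-u_j)u$. The component
\[ v_\gamma=\sum_t(-u_j)^te_j^{(t)}u_{\gamma-t\alpha_j} \]
depends on $u$ through homogeneous functions of degree $\gamma$. The component of degree $\beta$ of $\theta_j(u,a)$ is
\[ \sum_r a^r(-\ad f_j)^{(r)}\sigma_j^{-1}\bigl(v_{s_j\beta-r\alpha_j}\bigr), \]
and $s_j\beta-r\alpha_j\notin Q_+$ for large $r$. This gives the maps $\Theta_{j,r}$ and their degrees. The remaining claims follow from $\theta_j(1,a)=1$ and $\theta_j(1+\epsilon y,a)=1+\epsilon\sum_ra^rD_{j,r}(y)$.
\end{proof}
\end{lemma}

This is the point where we use that $k$ is finite. We put
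\[ \overline\Theta_{j,0}=\Theta_{j,0},\qquad \overline\Theta_{j,r}=\sum_{t\ge0}\Theta_{j,r+t(q-1)}\quad\text{for } 1\le r\le q-1. \]
Since $a^q=a$ in $k$, we get
\begin{equation}\label{eq reduced}
\xi(\theta_j(u,a))=\sum_{r=0}^{q-1}a^r\,(\overline\Theta_{j,r}\xi)(u)\qquad\text{for } u\in U,\ a\in k.
\end{equation}

\subsection{The equations}

\begin{definition}
For $i\in I$, let $R_i$ be the set of $u\in U$ such that $u_\alpha=0$ for all $\alpha\neq0$ with $i\notin\supp\alpha$. We put $K=\bigcap_{i\in I}R_i$.
\end{definition}

\begin{lemma}\label{lem R}
The set $R_i$ is a normal subgroup of $U$. Two elements of $U$ are congruent modulo $R_i$ if and only if they have the same coordinates $z_x$ for all $x$ with $i\notin\supp x$. If $j\neq i$, then $R_i\le U^j(k)$, and $R_i$ is normalised by $\tilde s_j$ and by all $g_j(a)$.
\begin{proof}
The projection of $\cU$ to the sum of the $\cU_\alpha$ with $i\notin\supp\alpha$ is an algebra homomorphism, and $R_i$ is the kernel of the induced homomorphism on $U$. The dual of this sum is the subalgebra of $\cO$ generated by the $z_x$ with $i\notin\supp x$. This proves the first two claims. If $j\neq i$, then $i\notin\supp\alpha_j$, so $R_i\le U^j(k)$. Finally, $\sigma_j$ and the divided powers of $\ad f_j$ preserve the coefficient of $\alpha_i$ in the degree.
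\end{proof}
\end{lemma}

So a step of type $j$ preserves all conditions defining $K$, except the one given by $R_j$. This suggests the following system.

\begin{definition}\label{def index}
An \emph{index} of length $\ell\ge0$ is a tuple
\[ \omega=(j_1,r_1;\dots;j_\ell,r_\ell;x),\qquad j_t\in I,\quad j_t\neq j_{t+1},\quad 0\le r_t\le q-1,\quad x\in\cB, \]
such that $\supp x\neq I$ if $\ell=0$, and $\supp x=I\setminus\{j_\ell\}$ if $\ell\ge1$. We put
\[ \Phi_\omega=\overline\Theta_{j_1,r_1}\cdots\overline\Theta_{j_\ell,r_\ell}z_x,\qquad \varphi_\omega=\Theta_{j_1,r_1}\cdots\Theta_{j_\ell,r_\ell}z_x. \]
The \emph{degree} $\nu(\omega)$ and the linear form $\psi_\omega$ on $\n$ are defined recursively. For $\ell=0$, they are the degree of $x$ and the linear part of $z_x$. Furthermore,
\begin{equation}\label{eq rec}
\nu(j,r;\omega)=s_j\nu(\omega)-r\alpha_j,\qquad \psi_{(j,r;\omega)}=\psi_\omega\circ D_{j,r}.
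\end{equation}
Let $\Omega$ be the set of all indices, and let $\Omega_j^+$ be the set of those with $\ell\ge1$ and $j_1=j$. Let $\Omega_j$ be the set of indices in front of which $(j,r)$ can be placed, i.e.,
\[ \Omega_j=\{x\in\cB\mid\supp x=I\setminus\{j\}\}\ \cup\ \bigcup_{l\neq j}\Omega_l^+. \]
\end{definition}

\begin{lemma}\label{lem top}
The function $\varphi_\omega$ is homogeneous of degree $\nu(\omega)$ with linear part $\psi_\omega$. The difference $\Phi_\omega-\varphi_\omega$ is a sum of homogeneous functions of smaller height, and $\Phi_\omega(1)=0$.
\begin{proof}
The first claim and the last one follow from Lemma \ref{lem theta}. The difference $\Phi_\omega-\varphi_\omega$ is a sum of terms $\Theta_{j_1,r'_1}\cdots\Theta_{j_\ell,r'_\ell}z_x$ with $r'_t\ge r_t$ for all $t$, and $r'_t>r_t$ for some $t$. Such a term has degree
\[ \nu(\omega)-\sum_t(r'_t-r_t)\gamma_t,\qquad \gamma_t=s_{j_1}\cdots s_{j_{t-1}}\alpha_{j_t}. \]
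The word $s_{j_1}\cdots s_{j_\ell}$ is reduced, so all $\gamma_t$ are positive roots.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop gallery}
Let $l\in I$ and $u\in\bigcap_{i\neq l}R_i$. Suppose that $\Phi_\omega(u)=0$ for all $\omega\in\Omega_l^+$. Then $g^{-1}ug\in K$ for each product $g=g_{j_1}(a_1)\cdots g_{j_\ell}(a_\ell)$ as in \eqref{eq chamber} with $\ell\ge1$ and $j_1=l$. In particular, $u$ fixes the chamber $gB$.
\begin{proof}
Put $u^{0}=u$ and $u^{t}=\theta_{j_t}(u^{t-1},a_t)$. We show by induction on $t\ge1$ that $u^t$ is the conjugate of $u^{t-1}$ by $g_{j_t}(a_t)$ and lies in $K$.

We know that $u^{t-1}\in R_i$ for all $i\neq j_t$, by assumption if $t=1$ and by induction otherwise. By Lemma \ref{lem R} and \eqref{eq conj}, we get $u^t=g_{j_t}(a_t)^{-1}u^{t-1}g_{j_t}(a_t)$, and $u^t\in R_i$ for all $i\neq j_t$. It remains to show that $z_x(u^t)=0$ whenever $j_t\notin\supp x$. If $\supp x$ omits a second element $i$ of $I$, this holds because $u^t\in R_i$. Otherwise $\supp x=I\setminus\{j_t\}$, and applying \eqref{eq reduced} $t$ times gives
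\[ z_x(u^t)=\sum_{r_1,\dots,r_t=0}^{q-1}a_1^{r_1}\cdots a_t^{r_t}\,\Phi_{(j_1,r_1;\dots;j_t,r_t;x)}(u)=0. \qedhere \]
\end{proof}
\end{proposition}

\section{Independence of the linear parts}\label{se:linear}

In this section, we prove that the forms $\psi_\omega$ are linearly independent. We first show that the degree of an index determines its first letter. We then construct Lie monomials on which the forms take prescribed values.

\subsection{The degrees}

\begin{lemma}\label{lem sign}
If $\nu\in Q_+$ and $(\nu,\alpha_l)\ge0$, then $(\nu,\alpha_j)\le0$ for all $j\neq l$.
\begin{proof}
We have $2\nu_l\ge m_{lj}\nu_j\ge2\nu_j$, and hence $(\nu,\alpha_j)\le2\nu_j-m_{jl}\nu_l\le0$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem degrees}
Let $\omega$ be an index and $\nu=\nu(\omega)$. Then $\nu\in Q_+\setminus\{0\}$, and the following hold.
\begin{enumerate}
\item If $\omega\in\Omega_j$, then $(\nu,\alpha_j)\le-2q$, and $\hgt\nu(j,r;\omega)>\hgt\nu$ for $0\le r\le q-1$.
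\item If $\omega\in\Omega_j^+$, then $\nu$ has full support and $(\nu,\alpha_j)>0$.
\end{enumerate}
\begin{proof}
We use induction on the length. If $\omega\in\Omega_j$ has length $0$, then $\supp\nu=I\setminus\{j\}$, so
\[ (\nu,\alpha_j)\le-\sum_{s\neq j}m_{js}\le-2q. \]

Suppose that $\omega\in\Omega_j$, that $\supp\nu\supseteq I\setminus\{j\}$ and that $b=-(\nu,\alpha_j)\ge2q$. Then
\[ \nu(j,r;\omega)=\nu+(b-r)\alpha_j \]
with $b-r>0$. This degree has full support and larger height than $\nu$, and its product with $\alpha_j$ is $b-2r>0$.

It remains to deduce the inequality in the first statement for $\omega\in\Omega_l^+$, $l\neq j$, from the second statement. From $(\nu,\alpha_l)>0$ we get $2\nu_l>m_{lj}\nu_j\ge2\nu_j$, so $\nu_l-\nu_j\ge1$. As $\nu$ has full support and $m_{jl}\ge2$, we find
\[ -(\nu,\alpha_j)\ge m_{jl}(\nu_l-\nu_j)+\sum_{s\neq j,l}m_{js}\nu_s\ge\sum_{s\neq j}m_{js}\ge2q. \qedhere \]
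\end{proof}
\end{lemma}

For a set $\Omega'$ of indices, let $\Omega'(\mu)$ be the set of its elements of degree $\mu$. Lemmas \ref{lem sign} and \ref{lem degrees} leave three cases.

\begin{corollary}\label{cor cases}
Let $\mu\in Q_+\setminus\{0\}$.
\begin{enumerate}
\item If $\mu$ does not have full support, then $\Omega(\mu)=\cB\cap\n_\mu$.
\item If $\mu$ has full support and $(\mu,\alpha_l)>0$, then $\Omega(\mu)=\Omega_l^+(\mu)=\Omega_j(\mu)$ for all $j\neq l$, and $\Omega_l(\mu)$ is empty.
\item If $\mu$ has full support and $(\mu,\alpha_l)\le0$ for all $l$, then $\Omega(\mu)$ is empty.
\end{enumerate}
\end{corollary}

\subsection{Lie monomials}

\begin{definition}
A \emph{$j$-monomial} is an iterated Lie bracket in $\n$, with any bracketing, such that
\begin{enumerate}
\item each factor lies in $\n_\gamma$ for a positive real root $\gamma$ with $(\gamma,\alpha_j)\le0$;
\item for each $s\neq j$, the element $e_s$ occurs as a factor.
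\end{enumerate}
We write $\m_j$ for the span of the $j$-monomials. It is a graded subspace of $\n^j$.
\end{definition}

The next lemma allows us to prepend a step to an index without leaving these subspaces.

\begin{lemma}\label{lem insertion}
Let $j\neq l$, let $0\le r\le q-1$, and let $y\in\m_l$ be homogeneous of degree $\beta$. There exists $Y\in\m_j$ of degree $s_l\beta-r\alpha_l$ such that
\[ D_{l,r}(Y)=y,\qquad D_{l,r'}(Y)=0\quad\text{for all } r'>r. \]
\begin{proof}
We may assume that $y$ is an $l$-monomial. If one of its factors has degree $\gamma$, then for $t\ge1$ we have
\[ (\gamma-t\alpha_l,\gamma-t\alpha_l)=2+2t^2-2t(\gamma,\alpha_l)>2. \]
So $\gamma-t\alpha_l$ is neither a root nor zero, and all factors are killed by $(\ad f_l)^{(t)}$.

Let $s\neq l$ and $0\le d\le m_{ls}$. The representation theory of $\mathfrak{sl}_2$ gives
\[ (\ad f_l)^{(d)}(\ad e_l)^de_s=\pm\frac{m_{ls}!}{(m_{ls}-d)!}\,e_s, \]
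and this coefficient is non-zero in $k$ because $m_{ls}<p$. Hence the one-dimensional space $\n_{\alpha_s+d\alpha_l}$ is spanned by $(\ad e_l)^de_s$, and it contains an element $b_{s,d}$ with $(-\ad f_l)^{(d)}b_{s,d}=e_s$. The higher divided powers of $\ad f_l$ kill $b_{s,d}$. Moreover, $\sigma_l(b_{s,d})$ is a multiple of $(\ad e_l)^{m_{ls}-d}e_s$.

By Assumption \ref{ass}, we have
\[ \sum_{s\neq j,l}m_{ls}\ge2q-(p-1)>r. \]
So there are integers $d_s$, for $s\in I\setminus\{j,l\}$, with $0\le d_s\le m_{ls}$ and $\sum_sd_s=r$, and at least one of them satisfies $d_s<m_{ls}$. For each such $s$, replace one factor $e_s$ of $y$ by $b_{s,d_s}$. Call the result $y'$; it lies in $\n^l$ and has degree $\beta+r\alpha_l$. The Leibniz rule for divided powers yields
\[ (-\ad f_l)^{(r)}y'=y,\qquad (-\ad f_l)^{(r')}y'=0\quad\text{for } r'>r. \]
Therefore $Y=\sigma_l(y')$ has the required degree and the required images under the maps $D_{l,r'}$.

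We check that $Y$ is a multiple of a $j$-monomial. A factor of $y$ that was not replaced, of degree $\gamma$, is sent to a factor of degree $s_l\gamma$. This is a positive real root with $(s_l\gamma,\alpha_l)\ge0$, so $(s_l\gamma,\alpha_j)\le0$ by Lemma \ref{lem sign}. A factor $b_{s,d_s}$ is sent to a multiple of $(\ad e_l)^{m_{ls}-d_s}e_s$, which we regard as a bracket of the factors $e_l$ and $e_s$. These factors are allowed in a $j$-monomial, since $l,s\neq j$. Each $e_s$ with $s\neq j,l$ occurs in this way, and $e_l$ occurs because some $d_s$ is less than $m_{ls}$.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop indep}
For all $j\in I$ and $\mu\in Q_+$, the linear map
\[ \m_j\cap\n_\mu\longrightarrow k^{\Omega_j(\mu)}:\ y\longmapsto(\psi_\omega(y))_\omega \]
is surjective.
\begin{proof}
We use induction on $\hgt\mu$, for all $j$ at once, and we may assume that $\Omega_j(\mu)$ is non-empty.

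Suppose first that $\mu$ does not have full support. Then $\supp\mu=I\setminus\{j\}$, and the forms $\psi_\omega$ are the basis of $\n_\mu^*$ dual to $\cB\cap\n_\mu$. By (F4), the space $\n_\mu$ is spanned by brackets of the elements $e_s$ with $s\neq j$. Each of these elements occurs in each bracket of degree $\mu$. So $\n_\mu\subseteq\m_j$, and we are done.

Otherwise, Corollary \ref{cor cases} gives $l\neq j$ with $\Omega_j(\mu)=\Omega_l^+(\mu)$. Put $\mu_r=s_l\mu-r\alpha_l$. By \eqref{eq rec}, we have
\[ \Omega_j(\mu)=\{(l,r;\omega)\mid 0\le r\le q-1,\ \omega\in\Omega_l(\mu_r)\}. \]
If $\Omega_l(\mu_r)$ is non-empty, then $\hgt\mu_r<\hgt\mu$ by Lemma \ref{lem degrees}.

Let values $\lambda_{(l,r;\omega)}\in k$ be given. We construct $Y_{q-1},\dots,Y_0\in\m_j\cap\n_\mu$ in this order. If $\Omega_l(\mu_r)$ is empty, we put $Y_r=0$. If not, the induction hypothesis gives $y_r\in\m_l\cap\n_{\mu_r}$ with
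\[ \psi_\omega(y_r)=\lambda_{(l,r;\omega)}-\sum_{r'>r}\psi_{(l,r;\omega)}(Y_{r'})\qquad\text{for all }\omega\in\Omega_l(\mu_r). \]
We let $Y_r$ be the element attached to $y_r$ and $r$ by Lemma \ref{lem insertion}; it has degree $s_l\mu_r-r\alpha_l=\mu$. Now $D_{l,r}(Y_r)=y_r$, and $D_{l,r}(Y_{r'})=0$ for $r'<r$. It follows that $Y=\sum_rY_r$ satisfies $\psi_{(l,r;\omega)}(Y)=\lambda_{(l,r;\omega)}$ for all $r$ and $\omega$.
\end{proof}
\end{proposition}

\begin{theorem}\label{thm solve}
The map $U\to k^\Omega: u\mapsto(\Phi_\omega(u))_\omega$ is surjective. Moreover, suppose that $\mu\in Q_+$ has full support and that $(\mu,\alpha_l)\le0$ for all $l$. Then, for each $y\in\n_\mu$, there is a common zero $u\in U$ of all $\Phi_\omega$ with
\[ u=1+y+(\text{terms of height}>\hgt\mu). \]
\begin{proof}
For each degree $\beta$, the forms $\psi_\omega$ with $\omega\in\Omega(\beta)$ are linearly independent. In the first case of Corollary \ref{cor cases}, they form a dual basis. In the second case, we apply Proposition \ref{prop indep}, and in the third case there are no such forms. By Lemma \ref{lem top}, we can now apply Lemma \ref{lem solve}. The degree $\mu$ falls under the third case, so it is not the degree of an index.
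\end{proof}
\end{theorem}

\section{Centraliser lattices}\label{se:lattice}

We use Theorem \ref{thm solve} to construct commuting locally normal subgroups of $\Gb$. Afterwards, we show that for the matrices of Example \ref{ex} such subgroups never give a direct decomposition of an open subgroup.

\subsection{Elements supported on a branch}

\begin{definition}
For a chamber $c$ and $j\in I$, the \emph{branch} $V(c,j)$ is the set of chambers $d\neq c$ such that the minimal gallery from $c$ to $d$ starts with a step of type $j$. We say that $V(d,l)$ \emph{points away} from $c$ if $c\notin V(d,l)$. For a branch $V$, we write $M(V)$ for the subgroup of $\Gb$ that fixes all chambers outside $V$.
\end{definition}

The group $M(V(c,j))$ is closed, and it is normalised by the open subgroup $\Gb_c$. So it is locally normal. If $V$ and $V'$ are disjoint, then $M(V)$ and $M(V')$ commute and intersect trivially.

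\begin{proposition}\label{prop branch}
For every branch $V$, the group $M(V)$ is non-trivial.
\begin{proof}
Fix $l\in I$, and list the other elements of $I$ as $j_1,\dots,j_{n-1}$. The real root $\gamma=s_{j_1}\cdots s_{j_{n-2}}\alpha_{j_{n-1}}$ is positive and has support $I\setminus\{l\}$. Let $v\in U$ be a non-trivial element of the root group of $\gamma$. Its components have degrees in $\mathbb{N}\gamma$, so $v\in R_i$ for all $i\neq l$. It moves the chamber $d=\tilde s_{j_1}\cdots\tilde s_{j_{n-1}}B$, since a non-trivial element $x_j(a)$ moves $\tilde s_jB$.

By Theorem \ref{thm solve}, there is $u\in U$ such that $z_x(u)=z_x(v)$ whenever $\supp x\neq I$, and $\Phi_\omega(u)=0$ for all indices of positive length. By Lemma \ref{lem R}, we have $v^{-1}u\in R_i$ for all $i$. In particular, $u\in\bigcap_{i\neq l}R_i$, and Proposition \ref{prop gallery} shows that $u$ fixes $V(c_0,l)$ pointwise. On the other hand, $R_l$ is contained in $B$ and normalised by all $\tilde s_{j_t}$, so it fixes $d$. Hence $ud=vd\neq d$.

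Since $\Gb$ is transitive on chambers and preserves types, each branch is fixed pointwise by a non-trivial element of $\Gb$. Now let $V=V(c,j)$, and let $c'\neq c$ be $j$-adjacent to $c$. All chambers outside $V$ lie in $V(c',j)$. So a non-trivial element fixing $V(c',j)$ belongs to $M(V)$.
\end{proof}
\end{proposition}

\begin{lemma}\label{lem M}
Let $V$ be a branch. The group $M(V)$ is non-discrete and non-abelian, and no non-trivial element of $M(V)$ has an open centraliser in $\Gb$.
\begin{proof}
Write $V=V(c,j)$, and let $1\neq g\in M(V)$. The element $g$ fixes $c$ and moves a chamber of $V$. It then also moves each chamber whose minimal gallery from $c$ passes through that one. So $g$ moves chambers $d\in V$ at arbitrarily large distance from $c$.

For such a $d$, let $V'\subseteq V$ be a branch at $d$ that points away from $c$. The chambers $d$ and $gd$ are distinct and have the same distance to $c$, so $V'$ and $gV'$ are disjoint. Take $1\neq h\in M(V')\le M(V)$. Then $ghg^{-1}\in M(gV')$, so $h$ does not commute with $g$. As $d$ moves away from $c$, the elements $h$ tend to $1$. This proves all three claims.
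\end{proof}
\end{lemma}

\begin{theorem}\label{thm lattice}
Under Assumption \ref{ass}, the complete Kac--Moody group $\Gb$ has a non-trivial centraliser lattice. In particular, such groups exist over every finite field of odd order.
\begin{proof}
The centraliser of the closed locally normal subgroup $M(V(c_0,1))$ contains $M(V(c_0,2))$. By Proposition \ref{prop branch} and Lemma \ref{lem M}, this centraliser is neither discrete nor open. The last claim follows from Example \ref{ex}.
\end{proof}
\end{theorem}

\subsection{Local indecomposability}

We now assume that $m_{ij}=2$ for all $i\neq j$. Let $\partial X$ be the compact space of ends of the incidence tree, on which $\Gb$ acts faithfully. The ends of the branches pointing away from $c_0$ form a basis of compact open sets.

A residue $\rho$ of rank two is now of type $\tilde A_1$, so it is the Bruhat--Tits tree of $\mathrm{SL}_2(k((t)))$. Its stabiliser in the minimal group acts on it through the Levi factor. This factor acts by elements of $\mathrm{PGL}_2(k((t)))\rtimes k^\times$, where $k^\times$ rescales $t$. The latter group is closed in the automorphism group of $\rho$, so the stabiliser of $\rho$ in $\Gb$ also acts on $\partial\rho=\mathbb{P}^1(k((t)))$ by semilinear projective maps. Such a map is trivial as soon as it fixes a non-empty open set pointwise. Indeed, we may assume that this set contains $0$, $1$ and $\infty$; the map is then a field automorphism that fixes a neighbourhood of $0$.

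\begin{theorem}\label{thm indec}
For the matrices of Example \ref{ex}, the group $\Gb$ is locally indecomposable. Thus it is weakly decomposable in the sense of \cite{CRW2}.
\begin{proof}
Suppose that an open subgroup is a direct product $O=O_1\times O_2$ with $O_1,O_2\neq1$. Let $E_i$ be the set of ends that are moved by $O_i$. These sets are open, non-empty and $O$-invariant.

They are disjoint, by the usual double commutator argument. Suppose that $g_1\in O_1$ and $g_2\in O_2$ move the same end. Choose a branch $V$ containing this end, so small that $M(V)\le O$ and that both $g_i$ move the set of ends of $V$ off itself. For $h,h'\in M(V)$, we get $[h,h']=[[h,g_i],h']\in O_i$ for $i=1,2$. Hence $M(V)$ is abelian, contradicting Lemma \ref{lem M}.

The stabiliser of a chamber $c$ is transitive on the chambers at any given Weyl distance from $c$, so its orbits on $\partial X$ are infinite. As $O\cap\Gb_c$ has finite index in this compact group, $O\cap\Gb_c$ fixes no end. So $\partial X$ is the disjoint union of the compact open sets $E_1$ and $E_2$.

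Call a set of ends \emph{pure} if it lies in $E_1$ or in $E_2$. We claim that some residue of rank two has a set of ends that is not pure. Assume the contrary. By compactness, all branches pointing away from $c_0$ and based far enough from $c_0$ are pure. The ends of a branch $V(c,i)$ are those of the branches $V(c',j)$, where $c'\neq c$ is $i$-adjacent to $c$ and $j\neq i$. Suppose that all these smaller branches are pure. The residue of type $\{i,j\}$ containing $c$ has ends in $V(c',j)$ for every $c'$. The residue of type $\{j,l\}$ containing $c'$ has ends in $V(c',j)$ and in $V(c',l)$. Hence $V(c,i)$ is pure. By downward induction, all $V(c_0,i)$ are pure, and the residues through $c_0$ then show that $\partial X$ is pure. This contradiction proves the claim.

Let $\rho$ be a residue of rank two with ends in both $E_1$ and $E_2$, and let $c\in\rho$. Choose $g\in O\cap\Gb_c$ moving an end in $\partial\rho\cap E_1$, and write $g=g_1g_2$ with $g_i\in O_i$. The element $g$ stabilises $\rho$. The element $g_1$ agrees with $g$ on $E_1$ and is the identity on $E_2$. So $g_1$ stabilises $\partial\rho$, and hence $\rho$. It acts non-trivially on $\partial\rho$ and fixes the non-empty open subset $\partial\rho\cap E_2$ pointwise. We have seen that this is impossible.
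\end{proof}
\end{theorem}

\section{The Gabber--Kac kernel}\label{se:GK}

Finally, we impose the equations in all directions at once. The largest normal subgroup of $G$ contained in $U$ is $N=\bigcap_{g\in G}gUg^{-1}$, and it acts trivially on $X$.

\begin{theorem}\label{thm GK}
Suppose that Assumption \ref{ass} holds. Let $\mu\in Q_+$ have full support and satisfy $(\mu,\alpha_l)\le0$ for all $l$. For each $y\in\n_\mu$, the group $N$ contains an element
\[ 1+y+(\text{terms of height}>\hgt\mu). \]
In particular, $N$ is infinite, and $G$ is not simple in the sense of Gabber--Kac.
\begin{proof}
Let $u$ be the common zero of the $\Phi_\omega$ given by Theorem \ref{thm solve}. The equations of length $0$ say that $u\in K$. By Proposition \ref{prop gallery}, applied to every $l\in I$, we have $g^{-1}ug\in K\le U$ for each product $g$ as in \eqref{eq chamber}. These products represent all cosets in $G/B$, and $B$ normalises $U$. Hence $u\in N$.

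The degrees $\mu=r(\alpha_1+\dots+\alpha_n)$ with $r\ge1$ satisfy the hypothesis. They are imaginary roots by \cite[Theorem 5.4]{Kac90}, so $\n_\mu\neq0$ for all of them.
\end{proof}
\end{theorem}

\begin{corollary}
For every finite field of odd order, there is a symmetric generalised Cartan matrix with $M_A=2$ for which the minimal Kac--Moody group is dense in $G$, while the natural map $G\to\Gb$ has an infinite kernel.
\begin{proof}
Combine Example \ref{ex}, (F4) and Theorem \ref{thm GK}.
\end{proof}
\end{corollary}

\begin{remark}
The hypothesis on the row sums of $A$ enters in Lemmas \ref{lem degrees} and \ref{lem insertion}. In both places, it ensures that the relevant root strings are long compared to the number $q$ of equations in one step. For this reason, the argument gives no information about infinite fields.
\end{remark}

\end{document}
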